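\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\del}{\partial}
\newcommand{\conc}{\mathcal{C}}
\newcommand{\Hred}{H_{\rm red}}
\newcommand{\tent}{\langle t\rangle}
\DeclareMathOperator{\coker}{coker}

\title{A note on stable genus bounds from knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the function $\Upsilon$ determines $\nu^+$, the correction terms $V_s$, and the involutive correction terms of any knot, up to an error bounded by the bridge numbers of its prime summands. Hence none of these invariants improves on $\Upsilon$ as a bound for the stable slice genus. We also classify the concordance homomorphisms that are bounded above by $\nu^+$; among them, $\tau$ is the only slice-torus invariant.
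\end{abstract}

\maketitle

\section{Introduction}

The \emph{stable slice genus} of a knot $K\subset S^3$ is the limit of $g_4(nK)/n$, where $g_4$ is the smooth slice genus and $nK$ is the connected sum of $n$ copies of $K$. It was introduced by Livingston \cite{Liv-stable}, and it is a seminorm on the concordance group $\conc$. The function $\Upsilon_K\colon[0,2]\to\R$ of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS} is additive, and so it bounds the stable slice genus from below, through the quantity
\[
\rho(K)=\max\Big\{0,\ \max_{0<t\le1}\frac{-\Upsilon_K(t)}{t}\Big\}.
\]
Livingston and Van Cott \cite{LVC} combined $\Upsilon$ with signatures to compute the stable genus of many linear combinations of torus knots, and they pointed out large families where these two tools leave the answer open.

Knot Floer homology also provides genus bounds that are not additive. These come from Rasmussen's correction terms $V_s$ \cite{Ras,NiWu}, the invariant $\nu^+$ of Hom and Wu \cite{HomWu}, the invariant $\omega^+$ of Juh\'asz and Zemke \cite{JZ}, and the involutive terms $\underline V_0$, $\overline V_0$ of Hendricks and Manolescu \cite{HM}. One has $\rho\le\nu^+\le\omega^+\le g_4$, and Bodn\'ar, Celoria, and Golla \cite{BCG} found differences of torus knots for which $\nu^+$ is sharp while $\Upsilon$ is not. They also proved that $\nu^+$ is subadditive, so that $\nu^+(nK)/n$ converges to a lower bound for the stable genus.

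To the best of our knowledge, it has remained open whether this limit, or its analogue for any of the other invariants, can beat $\Upsilon$. The closest results concern special knots. Borodzik and Hedden \cite{BH} showed that for sums of L-space knots $\Upsilon$ is a Legendre transform of the sequence $V_s$, and Golla and Marengon \cite{GM} computed a similar limit for a difference of two torus knots.

In this note we settle the problem for all knots. Let $b(K)$ be the largest bridge number of a prime summand of $K$, with $b=1$ for the unknot; thus $b(nK)=b(K)$. Set
\[
W_s(K)=\tfrac12\max_{0\le t\le2}\{-\Upsilon_K(t)-st\}.
\]

\begin{thm}\label{t:main}
For every knot $K$ and every integer $s\ge0$,
\begin{gather*}
\rho(K)\le\nu^+(K)\le\omega^+(K)\le\lceil\rho(K)\rceil+b(K)-1,\\
W_s(K)\le V_s(K)\le\Big\lceil W_s(K)+\frac{b(K)-1}2\Big\rceil.
\end{gather*}
In particular, $\nu^+(nK)/n$ and $\omega^+(nK)/n$ both converge to $\rho(K)$.
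\end{thm}

The new part is the last inequality in each line. The error term for $\nu^+$ has to be linear in $b(K)$, even for differences of two torus knots (see Example~\ref{e:sharp}).

The function $\Upsilon$ sees more than the correction terms: it also determines the reduced Floer homology of large surgeries, up to short torsion. For a piecewise linear function $f\colon[0,2]\to\R$ and $\F=\Z/2\Z$, let
\[
\HH(f)=\bigoplus_{n\in\Z}\widetilde H^0(\{f<2n\};\F),\qquad \widetilde H^0(\varnothing;\F)=0.
\]
The $n$--th summand is placed in degree $2n-1$, and $U$ acts by restriction; this is modelled on N\'emethi's graded roots \cite{Nem}. We write $\Hred(K,s)$ for the reduced Floer homology of a large surgery along $K$ in the $s$--th spin$^c$ structure, graded as in Section~\ref{s:prelim}.

\begin{thm}\label{t:reduced}
Let $K$ be a knot, $s$ an integer, and $c=\lfloor b(K)/2\rfloor$. There are graded $\F[U]$--submodules $X\subset Y\subset\Hred(K,s)$ such that
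\[
U^cX=0,\qquad U^c\Hred(K,s)\subset Y,\qquad Y/X\cong\HH(\Upsilon_K(t)+st).
\]
\end{thm}

We use this to treat the involutive correction terms.

\begin{thm}\label{t:involutive}
For every knot $K$,
\[
0\le\underline V_0(K)-V_0(K)\le b(K),\qquad |2\overline V_0(K)+\Upsilon_K(1)|\le b(K).
\]
\end{thm}

Theorems~\ref{t:main} and~\ref{t:involutive} are counterparts for knots of results of Stoffregen \cite{Sto} and of Hendricks, Manolescu, and Zemke \cite{HMZ} on iterated connected sums of 3--manifolds. There the growth is governed by a single correction term; here it takes a whole function.

Finally, we turn to homomorphisms. Set $\tau_t(K)=-\Upsilon_K(t)/t$ for $0<t\le1$, and $\tau_0(K)=\tau(K)$. Call a homomorphism $\eta\colon\conc\to\R$ \emph{monotone} if $\eta(K)\le0$ whenever $\nu^+(K)=0$. This means that $\eta$ respects Sato's partial order \cite{Sato}, and it holds if $\eta\le\nu^+$. Recall that $\eta$ is a \emph{slice-torus invariant} if $\eta\le g_4$, with equality on positive torus knots.

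\begin{thm}\label{t:homs}
A homomorphism $\eta\colon\conc\to\R$ is monotone if and only if there is a finite non-negative Borel measure $\mu$ on $[0,1]$ such that, for all $K$,
\[
\eta(K)=\int_{[0,1]}\tau_t(K)\,d\mu(t).
\]
In this case, $\eta\le\nu^+$ if and only if $\mu$ has mass at most $1$. The only monotone slice-torus invariant is $\tau$.
\end{thm}

\subsection{Organisation of the paper}
Section~\ref{s:prelim} collects background on the knot Floer complex and its torsion. Theorem~\ref{t:main} is proved in Section~\ref{s:compute}, where we also give a formula for Golla and Marengon's stable invariant. Sections~\ref{s:reduced}, \ref{s:inv}, and~\ref{s:homs} contain the proofs of Theorems~\ref{t:reduced}, \ref{t:involutive}, and~\ref{t:homs}, respectively. Section~\ref{s:examples} is devoted to examples.

\section{Knot Floer complexes and torsion}\label{s:prelim}

\subsection{Concordance invariants}
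We write $\overline K$ for the reversed mirror of $K$, and $\tent=\min\{t,2-t\}$. Let $\Lambda=\F[U,U^{-1}]$.

The complex $C={\rm CFK}^\infty(K)$ of \cite{OS} is a free graded $\Lambda$--module on finitely many generators $x$. We call the elements $U^nx$ \emph{monomials}. They form an $\F$--basis of $C$, and there are finitely many in each degree. Every monomial has coordinates $(i,j)\in\Z^2$, neither of which is increased by $\del$. Multiplication by $U$ lowers both coordinates by $1$ and the degree by $2$. Connected sums correspond to tensor products over $\Lambda$, up to filtered homotopy equivalence.

We have $H_*(C)\cong\Lambda$, generated in degree $0$. A \emph{generating cycle} is a homogeneous cycle that is not a boundary in $C$. Two generating cycles of the same degree differ by a boundary.

For $t\in[0,2]$ and a chain $z$, let $\ell_t(z)$ be the maximum of $(2-t)i+tj$ over the monomials of $z$, with $\ell_t(0)=-\infty$. We use Livingston's description of $\Upsilon$ \cite{Liv-ups}: for every $n\in\Z$,
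\begin{equation}\label{e:ups}
\min\{\ell_t(z)\mid z\text{ is a generating cycle of degree }2n\}=2n-\Upsilon_K(t).
\end{equation}
By \cite{OSS}, $\Upsilon$ is a concordance homomorphism, $\Upsilon_K(t)=\Upsilon_K(2-t)$, and $\Upsilon_K(t)=-\tau(K)t$ near $0$. In particular $\tau_t(K)$ is continuous in $t\in[0,1]$. Also, $\Upsilon_{T_{2,2n+1}}(t)=-n\tent$, and
\begin{equation}\label{e:torus}
-\Upsilon_{T_{p,p+1}}(t)=\min_{0\le m<p}\Big\{m(m+1)+\frac p2(p-1-2m)t\Big\},
\end{equation}
where the $m$--th term is the smallest one for $2m/p\le t\le(2m+2)/p$.

Let $A_s=C\{i\le0,\,j\le s\}$ be the subcomplex spanned by the monomials that satisfy the two inequalities. Up to a degree shift, $H_*(A_s)$ is ${\rm HF}^-$ of a large surgery along $K$ in the $s$--th spin$^c$ structure \cite{OS}. We let $\Hred(K,s)$ be its $U$--torsion submodule, with the grading inherited from $C$.

The invariant $V_s(K)$ is the least $v$ such that $A_s$ contains a generating cycle of degree $-2v$. Equivalently, it is the least $v$ such that $C\{i\le v,\,j\le v+s\}$ contains one of degree $0$. It is non-negative, and one defines
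\begin{align*}
\nu^+(K)&=\min\{s\ge0\mid V_s(K)=0\},\\
\omega^+(K)&=\min\{n\ge0\mid V_0(K\#\overline{T_{2,2n+1}})=0\}.
\end{align*}
The inequalities $\nu^+\le\omega^+\le g_4$ are proved in \cite{JZ}.

\subsection{The torsion function}
Let $\beta_K(t)$ be the least $\beta\ge0$ such that every boundary $z\in C$ can be written as
\[
z=\del y\quad\text{with}\quad\ell_t(y)\le\ell_t(z)+\beta.
\]
If $z$ is homogeneous, we may take $y$ homogeneous too. The number $\beta_K(t)$ depends only on the filtered homotopy type of $C$. Up to conventions, it is the Upsilon torsion function of Allen and Livingston \cite{AL}.

To bound it we use the version $\mathcal{CFK}^-(K)$ of the complex, which is free over $\F[u,v]$. After inverting $u$ and $v$, its part in Alexander grading $0$ is $C$. Here $U=uv$, and the monomial $u^{-i}v^{-j}x$ has coordinates $(i,j)$. The following is Juh\'asz, Miller, and Zemke's bound on the chain torsion order.

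\begin{thm}[{\cite[Sections 1 and 7]{JMZ}}]\label{t:JMZ}
If $K$ has bridge number $N+1$, then multiplication by $u^N$ and multiplication by $v^N$ on $\mathcal{CFK}^-(K\#\overline K)$ are each homotopic, over $\F[u,v]$, to a composition of chain maps
\[
\mathcal{CFK}^-(K\#\overline K)\to\F[u,v]\to\mathcal{CFK}^-(K\#\overline K),
\]
where $\F[u,v]$ has zero differential.
\end{thm}

The next lemma follows the arguments of \cite{JMZ,AL}; we include a proof in the form that we need.

\begin{lemma}\label{l:torsion}
For all knots $K,L$ and all $t\in[0,2]$,
\[
\beta_{K\#L}(t)=\max\{\beta_K(t),\beta_L(t)\}\qquad\text{and}\qquad\beta_K(t)\le(b(K)-1)\tent.
\]
\end{lemma}

\begin{proof}
Fix $t$. Call a homogeneous $\Lambda$--basis $\{e\}$ of $C$ \emph{adapted} if the value of $\ell_t$ on any sum of distinct elements $U^ne$ is the maximum of its values on the terms. We first put $C$ in Barannikov's normal form \cite{Bar}.

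Start from an adapted basis. Among the pairs $(y,e)$ of basis elements such that some $U^ne$ occurs in $\del y$, choose one for which $\ell_t(y)-\ell_t(U^ne)$ is smallest. Replace $e$ by $z=\del y$. Then replace each other basis element $e'\ne y$ whose boundary contains a term $U^mz$ by $e'+U^my$. By minimality, the new basis is still adapted. Since $\del^2=0$, the basis elements other than $y$ and $z$ span a subcomplex. By induction, we obtain an adapted basis $x,y_1,z_1,\dots,y_r,z_r$ with $\del x=0$ and $\del y_k=z_k$.

In this basis, $\beta_K(t)$ is the largest of the \emph{lengths} $\ell_t(y_k)-\ell_t(z_k)$, or $0$ if $r=0$. Tensoring a pair with $\Lambda x$ preserves its length. The tensor product of pairs $(y,z)$ and $(y',z')$ of lengths $a\le a'$ splits into the pairs
\[
(y\otimes y',\ z\otimes y'+y\otimes z')\quad\text{and}\quad(y\otimes z',\ z\otimes z'),
\]
both of length $a$. This proves the first claim.

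For the second claim we may now assume that $K$ is prime, with bridge number $N+1$, and it suffices to bound $\beta_{K\#\overline K}(t)$. Extend $\ell_t$ to the whole localisation of $\mathcal{CFK}^-(K\#\overline K)$ by the same formula. Maps defined over $\F[u,v]$ do not increase $\ell_t$. Let $H$ be the homotopy for $v^N$ given by Theorem~\ref{t:JMZ}. Chain maps to $\F[u,v]$ vanish on boundaries, so each boundary $z$ satisfies
\[
z=\del(v^{-N}Hz),\qquad\ell_t(v^{-N}Hz)\le\ell_t(z)+Nt.
\]
Taking the component in Alexander grading $0$ gives $\beta_{K\#\overline K}(t)\le Nt$. Using $u^N$ instead gives the bound $N(2-t)$.
\end{proof}

\section{Computing the stable invariants}\label{s:compute}

The function $\Upsilon$ records which half-planes contain a generating cycle, whereas the $V_s$ record which quadrants do. The next proposition passes from half-planes to quadrants. The chains $y_k$ in its proof are of the kind used by Kim and Livingston to define their secondary invariants \cite{KL}.

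\begin{prop}\label{p:glue}
Let $p,q$ be integers such that
\[
(2-t)p+tq\ge-\Upsilon_K(t)+\beta_K(t)\quad\text{for all }t\in[0,2].
\]
Then $C\{i\le p,\,j\le q\}$ contains a generating cycle of degree $0$.
\end{prop}

\begin{proof}
There are finitely many generating cycles $z$ of degree $0$, and each function $t\mapsto\ell_t(z)$ is piecewise linear. By \eqref{e:ups}, there are a subdivision $0=t_0<\dots<t_r=2$ and generating cycles $z_1,\dots,z_r$ of degree $0$ such that
\[
\ell_t(z_k)=-\Upsilon_K(t)\quad\text{for }t_{k-1}\le t\le t_k.
\]
The hypothesis at $t=0$ and $t=2$ gives $z_1\in C\{i\le p\}$ and $z_r\in C\{j\le q\}$.

For $0<k<r$, the chain $z_k+z_{k+1}$ is a boundary on which $\ell_{t_k}$ is at most $-\Upsilon_K(t_k)$. Hence
\[
z_k+z_{k+1}=\del y_k\quad\text{with}\quad\ell_{t_k}(y_k)\le(2-t_k)p+t_kq.
\]
No monomial of $y_k$ can have both $i>p$ and $j>q$. So we may write $y_k=y_k'+y_k''$, with $y_k'\in C\{i\le p\}$ and $y_k''\in C\{j\le q\}$. Summing over $k$, we get
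\[
z_1+\sum_k\del y_k'=z_r+\sum_k\del y_k''.
\]
The left-hand side is a generating cycle in $C\{i\le p\}$, and the right-hand side lies in $C\{j\le q\}$.
\end{proof}

Taking $p=q=0$ and using Lemma~\ref{l:torsion}, we obtain a vanishing criterion for any knot $J$:
\begin{equation}\label{e:vanish}
\Upsilon_J(t)\ge(b(J)-1)\,t\ \text{ for all }t\in[0,1]\quad\Longrightarrow\quad V_0(J)=\nu^+(J)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $b=b(K)$. The statement is clear for the unknot, so assume $b\ge2$.

On $C\{i\le v,\,j\le v+s\}$ we have $\ell_t\le2v+st$. Thus \eqref{e:ups} gives $V_s(K)\ge W_s(K)$. In particular, $V_s(K)=0$ forces $-\Upsilon_K(t)\le st$ for all $t$, so $\nu^+(K)\ge\rho(K)$.

Now let $v=\lceil W_s(K)+(b-1)/2\rceil$. By Lemma~\ref{l:torsion},
\[
2v+st\ge-\Upsilon_K(t)+b-1\ge-\Upsilon_K(t)+\beta_K(t).
\]
Proposition~\ref{p:glue}, with $(p,q)=(v,v+s)$, shows that $V_s(K)\le v$.

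Finally, let $m=\lceil\rho(K)\rceil+b-1$ and $J=K\#\overline{T_{2,2m+1}}$. Then $b(J)=b$, and on $[0,1]$ we have $\Upsilon_J(t)=\Upsilon_K(t)+mt\ge(b-1)t$. By \eqref{e:vanish}, $V_0(J)=0$, so $\omega^+(K)\le m$.

The limits follow from $\rho(nK)=n\rho(K)$ and $b(nK)=b$.
\end{proof}

In their work on the non-orientable slice genus, Golla and Marengon \cite{GM} introduced the invariants
\[
\varphi(K)=\min_{s\ge0}\{s+2V_s(\overline K)\},\qquad\omega(K)=\lim_{n\to\infty}\frac{\varphi(nK)}n.
\]

\begin{prop}\label{p:omega}
For every knot $K$, $\omega(K)=\max_t\Upsilon_K(t)$. In particular, $\omega(K)$ is rational.
\end{prop}

\begin{proof}
The maximum $M$ of $\Upsilon_K$ is attained at some $t\le1$. By Theorem~\ref{t:main}, $s+2V_s(\overline K)\ge M+s(1-t)\ge M$ for all $s\ge0$, and $2V_0(\overline K)\le M+b(K)+1$. Applying this to $nK$ gives $nM\le\varphi(nK)\le nM+b(K)+1$. By \eqref{e:ups}, $\Upsilon_K$ consists of finitely many affine pieces with integer coefficients, so $M$ is rational.
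\end{proof}

\section{Reduced homology of large surgeries}\label{s:reduced}

To recover more than one class, we replace the telescoping sum of the previous section with a Mayer--Vietoris sequence.

Fix $K$ and $s$. To a monomial with coordinates $(i,j)$ we attach the affine function $h(t)=(2-t)i+t(j-s)$. Let $F_t$ be the span of the monomials with $h(t)\le0$. It is an $\F[U]$--subcomplex of $C$, and $A_s=F_0\cap F_2$.

Call $t\in[0,2]$ \emph{critical} if it is a zero of one of the functions $h$ that do not vanish identically. Multiplication by $U$ lowers $h$ by $2$, so there are finitely many critical values. Choose $0=t_0<\dots<t_r=2$ so that each interval $I_k=[t_{k-1},t_k]$ contains at most one of them. Let $\theta_k$ be that critical value, or any point of $I_k$ if there is none.

If $h(\theta_k)>0$, then $h$ has no zero in $I_k$, so $h>0$ on $I_k$. If $h(\theta_k)\le0$, then $h\le0$ at one of the endpoints of $I_k$. Therefore
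\begin{equation}\label{e:edge}
F_t\subset F_{\theta_k}=F_{t_{k-1}}+F_{t_k}\quad\text{for all }t\in I_k.
\end{equation}
Moreover, $F_t$ is constant on each component of $I_k\setminus\{\theta_k\}$.

\begin{lemma}\label{l:MV}
The sequence of complexes
\[
0\longrightarrow A_s\longrightarrow\bigoplus_{k=0}^rF_{t_k}\stackrel{D}{\longrightarrow}\bigoplus_{k=1}^rF_{\theta_k}\longrightarrow0
\]
is exact, where the first map is diagonal and $D(x_0,\dots,x_r)=(x_{k-1}+x_k)_k$.
\end{lemma}

\begin{proof}
As a sequence of vector spaces, it is a direct sum over the monomials. For a given monomial, the set $E=\{k\mid h(t_k)\le0\}$ is an initial or a final segment of $\{0,\dots,r\}$, possibly empty. It is the whole set exactly when the monomial lies in $A_s$; the summand is then the exact sequence $0\to\F\to\F^{r+1}\to\F^r\to0$. Otherwise, by \eqref{e:edge}, the monomial lies in exactly $|E|$ of the $F_{\theta_k}$, and $D$ is given by a triangular matrix with ones on the diagonal.
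\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduced}]
Let $f(t)=\Upsilon_K(t)+st$. Inverting $U$ in $F_t$ or in $A_s$ yields $C$, so the torsion in their homology is the kernel of the map to $H_*(C)$. Since $2c\ge b(K)-1\ge\beta_K(t)$, the torsion of $H_*(F_t)$ is annihilated by $U^c$. Let $P_t$ be the image of $H_*(F_t)$ in $H_*(C)$. It is supported in even degrees. By \eqref{e:ups}, in degree $2n$ it is $\F$ if $f(t)\ge2n$, and $0$ otherwise.

Let $Y$ be the kernel of $H_*(A_s)\to\bigoplus H_*(F_{t_k})$. Its elements vanish in $H_*(C)$, so $Y\subset\Hred(K,s)$. Torsion classes map to torsion classes, so $U^c\Hred(K,s)\subset Y$.

By Lemma~\ref{l:MV}, the connecting map is an isomorphism $\coker D_*\to Y$ of degree $-1$. Consider the induced map
\[
\overline D\colon\bigoplus P_{t_k}\to\bigoplus P_{\theta_k}.
\]
There is a surjection $\coker D_*\to\coker\overline D$, whose kernel is the image of the torsion of $\bigoplus H_*(F_{\theta_k})$. Let $X\subset Y$ correspond to this kernel. Then $U^cX=0$, and it remains to identify $\coker\overline D$.

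Let $S_n\subset[0,2]$ be the union of the vertices $t_k$ with $f(t_k)<2n$ and of the edges $I_k$ with $f(\theta_k)<2n$. The condition $f(t)<2n$ says that $F_t$ contains no generating cycle of degree $2n$. Hence, by \eqref{e:edge}, if it holds at $\theta_k$ then it holds on all of $I_k$. If it fails at $\theta_k$, then it holds precisely on those components of $I_k\setminus\{\theta_k\}$ that contain a vertex of $S_n$. So $S_n$ is a deformation retract of $\{f<2n\}$.

In degree $2n$, the map $\overline D$ is the cellular coboundary of the pair $([0,2],S_n)$. Its cokernel is therefore
\[
H^1([0,2],S_n;\F)\cong\widetilde H^0(S_n;\F)\cong\widetilde H^0(\{f<2n\};\F).
\]
Under these isomorphisms, $U$ is induced by the inclusion $S_{n-1}\subset S_n$. Taking the degree shift into account, $Y/X\cong\HH(f)$.
\end{proof}

\section{Involutive correction terms}\label{s:inv}

Hendricks and Manolescu \cite{HM} construct a $\Lambda$--linear, degree-preserving homotopy equivalence $\iota\colon C\to C$ that sends $C\{i\le p,\,j\le q\}$ into $C\{i\le q,\,j\le p\}$ for all $p,q$. In particular, $\iota$ preserves $A_0$, does not increase $\ell_1$, and induces the identity on $H_*(C)$.

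For $B=A_0$ or $B=C$, let $I(B)$ be the mapping cone of $1+\iota$. Its homogeneous elements are the pairs $(x,y)$ of chains in $B$ with $\deg y=\deg x+1$, and
\[
\del(x,y)=(\del x,\ (1+\iota)x+\del y).
\]
Call a homogeneous cycle of $I(A_0)$ \emph{essential} if it is non-zero in $H_*(I(C))$. By the large surgery formula of \cite{HM}, the involutive correction terms are
\begin{align*}
-2\underline V_0(K)&=\max\{\deg x\mid(x,y)\text{ is essential and }\deg x\text{ is even}\},\\
-2\overline V_0(K)&=\max\{\deg y\mid(x,y)\text{ is essential and }\deg y\text{ is even}\},
\end{align*}
and they satisfy $\overline V_0\le V_0\le\underline V_0$. Since $1+\iota$ vanishes on $H_*(C)$, a homogeneous cycle $(0,y)$ is non-zero in $H_*(I(C))$ exactly when $y$ is a generating cycle.

\begin{proof}[Proof of Theorem~\ref{t:involutive}]
Write $b=b(K)$, $c=\lfloor b/2\rfloor$, and $\upsilon=\Upsilon_K(1)\in\Z$.

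The module $\HH(\Upsilon_K)$ is supported in odd degrees. By Theorem~\ref{t:reduced}, $U^{2c}$ therefore annihilates the even part of $\Hred(K,0)$. Let $z\in A_0$ be a generating cycle of degree $-2V_0(K)$. The class of $(1+\iota)z$ is torsion, so $U^{2c}(1+\iota)z=\del y$ for some $y\in A_0$. The cycle $(U^{2c}z,y)$ is essential, because its first entry is not a boundary in $C$. Hence $\underline V_0(K)\le V_0(K)+2c\le V_0(K)+b$.

Next, let $(x,y)$ be essential, with $\deg y=2n$. Since $x$ is a cycle of odd degree, it is a boundary in $C$. By Lemma~\ref{l:torsion}, $x=\del w$ with $\ell_1(w)\le b-1$. Adding $\del(w,0)$ to $(x,y)$, we see that $y+(1+\iota)w$ is a generating cycle. It has $\ell_1\le b-1$, so \eqref{e:ups} gives $2n-\upsilon\le b-1$. Thus
\[
-2\overline V_0(K)\le\upsilon+b-1.
\]

For the opposite bound, choose $n$ with $2n\in\{\upsilon-b,\ \upsilon-b+1\}$. By \eqref{e:ups}, there is a generating cycle $z$ of degree $2n$ with $\ell_1(z)\le1-b\le0$. By Lemma~\ref{l:torsion}, $(1+\iota)z=\del w$ with $\ell_1(w)\le0$. Write $z=z'+z''$ and $w=w'+w''$, with $z',w'\in C\{i\le0\}$ and $z'',w''\in C\{j\le0\}$. Set
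\[
x=\del z'=\del z'',\qquad y=z'+\iota z''+\del w'=z''+\iota z'+\del w''.
\]
For each of $x$ and $y$, the first expression lies in $C\{i\le0\}$ and the second in $C\{j\le0\}$. Also $\del y=(1+\iota)x$, so $(x,y)$ is a cycle of $I(A_0)$. It is essential, since in $I(C)$
\[
(x,y)+\del(z'',0)=(0,\ z+\del w').
\]
Hence $-2\overline V_0(K)\ge2n\ge\upsilon-b$.
\end{proof}

\begin{rmk}
Juh\'asz and Zemke \cite{JZ} proved that $\underline V_0$ and $-\overline V_0$ are at most $\lceil(g_4+1)/2\rceil$. By Theorems~\ref{t:main} and~\ref{t:involutive}, the resulting bounds on the stable genus are $\max_t(-\Upsilon_K(t))$ and $\Upsilon_K(1)$. These are at most $\rho(K)$ and $\rho(\overline K)$, respectively. Our results say nothing about bounds obtained by first passing to a branched cover or to a satellite.
\end{rmk}

\section{Monotone homomorphisms}\label{s:homs}

We deduce Theorem~\ref{t:homs} from the following estimate. Let $T=T_{2,3}$, so that $\tau_t(T)=1$ for all $t\in[0,1]$.

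\begin{prop}\label{p:dominated}
If $\eta$ is monotone, then $\eta(T)\ge0$, and for every knot $K$
\[
\eta(K)\le\eta(T)\max_{0\le t\le1}\tau_t(K).
\]
\end{prop}

\begin{proof}
The first claim holds because $\nu^+(\overline T)=0$. Let $M$ be the maximum in the statement. For $n>0$, set $m=\lceil nM\rceil+b(K)$ and $J=nK\#m\overline T$, where $m\overline T$ means $|m|T$ if $m<0$. Then $b(J)\le b(K)+1$, and on $[0,1]$
\[
\Upsilon_J(t)\ge(m-nM)t\ge b(K)\,t.
\]
By \eqref{e:vanish}, $\nu^+(J)=0$, so $n\eta(K)\le m\eta(T)$. Now divide by $n$ and let $n\to\infty$.
\end{proof}

The rest is an application of the Hahn--Banach theorem; compare with its use for slice-torus invariants by Feller, Lewark, and Lobb \cite{FLL}.

\begin{proof}[Proof of Theorem~\ref{t:homs}]
Let $\eta$ be monotone, and set $\lambda=\eta(T)$. For knots $K_1,\dots,K_r$, consider the inequality
\[
\sum_ka_k\eta(K_k)\le\lambda\max_t\sum_ka_k\tau_t(K_k).
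\]
It holds for integers $a_k$ by Proposition~\ref{p:dominated}. By scaling and continuity, it holds for real $a_k$ too. It follows that sending the function $t\mapsto\tau_t(K)$ to $\eta(K)$ gives a well-defined linear functional on a subspace of $C^0([0,1])$, dominated by the sublinear functional $g\mapsto\lambda\max g$. By the Hahn--Banach theorem, it extends to $C^0([0,1])$ with the same bound. The extension is non-positive on non-positive functions. By the Riesz theorem, it is integration against a finite non-negative measure $\mu$.

Conversely, $\tau_t\le\nu^+$ for all $t$. So every such measure defines a monotone homomorphism $\eta$, and $\eta\le\nu^+$ if the mass is at most $1$. The mass equals $\eta(T)$ and $\nu^+(T)=1$, so this condition is also necessary.

Finally, suppose that $\eta$ is a monotone slice-torus invariant. Then $\mu$ has mass $1$. By \eqref{e:torus}, $\tau_t(T_{p,p+1})\le p(p-1)/2$, with strict inequality for $t>2/p$. Since $\eta(T_{p,p+1})=p(p-1)/2$, the measure $\mu$ is supported in $[0,2/p]$ for every $p\ge2$. Thus $\mu$ is the Dirac measure at $0$, and $\eta=\tau$.
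\end{proof}

\section{Examples}\label{s:examples}

To bound $\nu^+$ from below we use a formula of Bodn\'ar, Celoria, and Golla \cite[Theorem 1.1]{BCG}. For a positive torus knot $K=T_{p,q}$, let $0=\Gamma_K(0)<\Gamma_K(1)<\cdots$ list the semigroup generated by $p$ and $q$. For two such knots $K$ and $L$,
\begin{equation}\label{e:BCG}
\nu^+(K\#\overline L)=\max\Big\{0,\ g(K)-g(L)+\max_{n\ge0}\{\Gamma_L(n)-\Gamma_K(n)\}\Big\}.
\end{equation}

\begin{ex}\label{e:sharp}
We show that the error term for $\nu^+$ in Theorem~\ref{t:main} is asymptotically optimal up to a factor of $3$. For $k\ge1$, let
\[
K=T_{3k+2,3k+3},\qquad L=T_{3k+1,3k+4},\qquad J_k=K\#\overline L.
\]
Then $b(J_k)=3k+2$ and $\tau(J_k)=g(K)-g(L)=1$.

Write $y_p=-\Upsilon_{T_{p,p+1}}$. Feller and Krcatovich \cite{FK} proved that $\Upsilon_{T_{p,q}}=\Upsilon_{T_{p,q-p}}+\Upsilon_{T_{p,p+1}}$ for coprime $p<q$. Therefore
\[
-\Upsilon_{J_k}=y_{3k+2}-y_{3k+1}-ky_3.
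\]
Let $t\in[0,1]$ and $m=\lfloor(3k+1)t/2\rfloor$. From \eqref{e:torus} we get
\[
y_{3k+2}(t)-y_{3k+1}(t)\le(3k+1-m)t,\qquad y_3(t)=\min\{3t,2\}.
\]
If $t\le2/3$, this gives $-\Upsilon_{J_k}(t)\le t$. If $t\ge2/3$, then $m\ge k$, and $-\Upsilon_{J_k}(t)\le(2k+1)t-2k\le t$. Hence $\rho(J_k)=1$.

In each of the two semigroups, the sums of at most $k$ generators are pairwise distinct and smaller than all other elements. So, for $n=\binom{k+2}2-1$, we have $\Gamma_K(n)=k(3k+3)$ and $\Gamma_L(n)=k(3k+4)$. By \eqref{e:BCG},
\[
\nu^+(J_k)\ge k+1=\rho(J_k)+\frac{b(J_k)-2}3.
\]
On the other hand, Theorem~\ref{t:main} gives $n\le\nu^+(nJ_k)\le n+3k+1$ for every $n\ge1$.
\end{ex}

\begin{ex}
The invariant $\nu^+$ can be positive on a knot and vanish on all its large multiples. Let
\[
P=J_2\#2\overline{T_{2,3}}=T_{8,9}\#\overline{T_{7,10}}\#2\overline{T_{2,3}}.
\]
Subadditivity of $\nu^+$ \cite[Theorem 1.4]{BCG} gives $3\le\nu^+(J_2)\le\nu^+(P)+2$, so $\nu^+(P)>0$. However, $b(P)=8$ and $\Upsilon_P(t)\ge t$ on $[0,1]$. By \eqref{e:vanish}, $\nu^+(nP)=0$ for all $n\ge7$.
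\end{ex}

\begin{ex}
Let $K=T_{5,6}\#\overline{T_{2,3}}$. By \eqref{e:torus}, $\Upsilon_K$ decreases from $0$ to $-26/5$ on $[0,4/5]$, and then increases to $-5$ at $t=1$. Proposition~\ref{p:omega} gives $\omega(\overline K)=26/5$, in agreement with the computation in \cite{GM}. By Theorems~\ref{t:main} and~\ref{t:involutive},
\[
\underline V_0(nK)=\frac{13}5n+O(1),\qquad\overline V_0(nK)=\frac52n+O(1).
\]
The set $\{\Upsilon_{nK}<2m\}$ has two components if $-26n/5<2m\le-5n$, and at most one otherwise. So $\HH(\Upsilon_{nK})$ is cyclic, of length $n/10+O(1)$. By Theorem~\ref{t:reduced} with $c=2$, the module $U^4\Hred(nK,0)$ is a subquotient of it. Hence, for large $n$, $\Hred(nK,0)$ has one cyclic summand of length $n/10+O(1)$, and all its other cyclic summands have length at most $4$.
\end{ex}

\end{document}
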